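\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\A}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Taylor conditions and generic projections]{Taylor conditions and\\ generic projections over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider conditions on the jets of a section, or of a map to projective space, which hold generically by a dimension count, and ask whether they can be met over a fixed finite field. The sections violating such a condition at points of high degree lie on an obstruction variety of explicitly bounded degree and large codimension. For conditions at one point, of any order, this gives an Euler product with an exponentially small error and answers a question of Bilu and Howe. For conditions on the fibers of a map, it gives a local--global principle for generic projections. In particular, we determine which curves over $\fq$ have a nodal plane model over $\fq$ and, for odd $q$, which smooth surfaces map to $\Pp^3$ with ordinary singularities.
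\end{abstract}

\maketitle

\section{Introduction}

Over an infinite field, a general polynomial of large degree avoids any behavior that requires more equations than there are parameters. For this reason a general hypersurface section of a smooth variety is smooth, every curve has a plane model with only nodes, and, in characteristic other than $2$, every smooth projective surface maps to $\Pp^3$ with only ordinary singularities. Over a finite field $\fq$ the last two statements are false. For example, the normalization of a nodal plane curve has at most $2(q^2+q+1)$ rational points. We show that obstructions of this local kind are the only ones.

Throughout, $q$ is fixed and the degree $d$ of the polynomials grows. The behavior to be avoided is described by a constructible set of jets, or of tuples of jets. We call it \emph{thin} if the dimension count predicts that it is avoided.

Section \ref{sec:notation} introduces the jet spaces. In Section \ref{sec:obstruction} we bound the degree of the variety swept out by a family of affine subspaces (Theorem \ref{th:degree}). We deduce that a random section is unlikely to meet a thin set at points with many conjugates (Corollary \ref{cor:high}).

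Section \ref{sec:taylor} treats conditions at a single point. For any coherent sheaf on a projective scheme and any thin set of jets of any order, the probability of avoiding this set is the product of the local probabilities, up to an error exponentially small in $d$ (Theorem \ref{th:taylor}).

Section \ref{sec:maps} treats maps from a smooth projective variety to $\Pp^m$, with conditions that involve several points of a fiber. The proportion of maps satisfying them has a limit (Theorem \ref{th:density}). This limit is positive if and only if the conditions can be met at the finitely many points of small degree (Theorem \ref{th:local-global}).

In Section \ref{sec:ordinary} we solve the local problem for varieties of dimension $n$ mapping to $\Pp^{2n}$ and for surfaces mapping to $\Pp^3$ (Theorem \ref{th:ordinary}). The answer depends only on the zeta function. For curves we obtain a numerical criterion for the existence of a nodal plane model (Corollary \ref{cor:criterion}). It holds whenever the genus is at most $q^{3/2}$, and this exponent cannot be increased (Corollary \ref{cor:genus}).

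The subject begins with the Bertini theorem of Poonen \cite{Poo04}, whose division of the closed points into those of low, medium and high degree we follow. The difficult range is the last one. Poonen handles it by adding $p$th powers to the polynomial, where $p$ is the characteristic. This separates the vanishing of the polynomial from that of its first derivatives. The same device underlies the extensions in \cite{BK12} and \cite{EW15}.

In the Grothendieck ring of varieties, Bilu and Howe \cite[Theorem B]{BH21} prove a product formula for coherent sheaves and constructible Taylor conditions of any order, and they ask for an analogue over $\fq$. Bertucci \cite{Ber24} obtains one for first-order conditions given by a locally free quotient of the sheaf of differentials. He also shows that no such formula holds for arbitrary set-theoretic conditions. Theorem \ref{th:taylor} covers all orders and all coherent sheaves. Unlike the motivic error term, ours depends on the degree of the condition, and Bertucci's example shows that some such dependence is necessary.

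For generic projections over algebraically closed fields we refer to \cite{Rob71} and \cite{Mat73}. Over finite fields, Nguyen \cite{Ngu05} treats Whitney's theorems and Lefschetz pencils; see the account in \cite{Poo07}. In particular, a smooth projective variety of dimension $n$ embeds in $\Pp^{2n+1}$ if and only if, in each degree, it has no more closed points than $\Pp^{2n+1}$. In smaller projective spaces multiple points are to be expected, and we know of no earlier criterion for making them ordinary. Algorithms that require a nodal model allow an extension of a small base field; see, e.g., \cite{LS20}. The equations of a triple point involve no derivatives, and adding $p$th powers does not separate them.

Our estimate for high degrees makes no use of derivatives. Bounding the degree of the projection of an incidence variety and then counting its rational points is a known method when $q$ is large compared to $d$; see, e.g., \cite{GM15}. To make it work for fixed $q$, we observe that a section defined over $\fq$ which has a bad jet also has the first $K$ conjugates of that jet. If the bad jets depend on $t$ parameters and each imposes $R>t$ equations, then imposing $K$ conjugates costs a factor of about $q^{Kt}$ in the degree and gains about $KR$ in the codimension. The net saving $q^{-K(R-t)}$ outweighs any power of $d$ once $K$ is a large multiple of $\log d$.

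\section{Notation and basic facts}\label{sec:notation}

Let $\F$ be an algebraic closure of $\fq$. Points and constructible sets are taken over $\F$ unless otherwise stated. The Frobenius map $\sigma$ raises coordinates to the $q$th power. The \emph{degree} $\deg x$ of a point is the size of its orbit under $\sigma$, and a \emph{closed point} is such an orbit.

\subsection{Degrees and rational points}
The degree of a constructible subset of an affine space is the sum of the degrees of the irreducible components of its closure. We use the following form of the B\'ezout inequality.

\begin{fact}[{\cite[Proposition 2.3]{HS82}}]\label{fact:bezout}
Let $V$ be a closed subset of an affine space, with $\dim V\le t$. Let $Z\subseteq V$ be cut out by any number of polynomials of degree at most $\Delta$, where $\Delta\ge1$. Then $\deg Z\le\Delta^t\deg V$.
\end{fact}

If $\pi$ permutes the coordinates, the equations $\sigma^ez=\pi z$ have degree $q^e$ and finitely many solutions. Hence
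\begin{equation}\label{eq:count}
\#\{z\in V:\sigma^ez=\pi z\}\le q^{et}\deg V.
\end{equation}
Here $V$ need not be defined over $\fq$. We also note that
\begin{equation}\label{eq:targets}
\#\{y\in\Pp^m:\deg y\le z\}\le\sum_{1\le e\le z}2q^{me}\le4q^{mz}
\qquad(m\ge1).
\end{equation}

\subsection{Jets}
Fix a coherent sheaf $\cF\ne0$ on $\Pp^N_{\fq}$ and an integer $r\ge0$, and put
$$V_d=H^0(\Pp^N_{\fq},\cF(d)).$$
This setting includes a coherent sheaf $\mathcal G$ and an ample line bundle $\mathcal L$ on any projective $\fq$--scheme. One embeds the scheme by a power $\mathcal L^a$ and considers the direct images of $\mathcal G\otimes\mathcal L^i$ for $0\le i<a$.

A \emph{jet} at a point $x$ is an element of $\cF_x/\mathfrak m_x^{r+1}\cF_x$, formed after extending scalars to $\F$. These spaces are the fibers of the coherent sheaf of principal parts of order $r$; see \cite[\S16.7]{EGA}. By generic freeness, the support of $\cF$ is a disjoint union of finitely many reduced affine $\fq$--varieties $U$, the \emph{strata}, with two properties. The restriction of the sheaf of principal parts to $U$ is free, of rank $\rho_U\ge1$, and some homogeneous coordinate $X_h$ has no zero on $U$.

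For each stratum we fix such a coordinate, a basis of the free sheaf, and a closed embedding of $U$ in an affine space whose coordinates include the $X_i/X_h$, all over $\fq$. The set of jets becomes
$$J=\bigsqcup_U\,U\times\A^{\rho_U},$$
and we put $\rho=\max_U\rho_U$. For $v\in V_d\otimes\F$ and $x\in U$, let $jv(x)\in J$ be the jet of $v/X_h^d$ at $x$. If $v\in V_d$, then
\begin{equation}\label{eq:equivariant}
jv(\sigma x)=\sigma\,jv(x).
\end{equation}

The set $J^s$ is a disjoint union of \emph{pieces} $\prod_{i=1}^s(U_i\times\A^{\rho_{U_i}})$. A constructible set $B\subseteq J^s$ is \emph{thin} if its intersection with each piece has dimension less than $\rho_{U_1}+\dots+\rho_{U_s}$. We write $\deg B$ for the sum of the degrees of these intersections.

\begin{lemma}\label{lem:jets}
There is an integer $c\ge1$ such that the following hold for all $d\ge1$.
\begin{enumerate}
\item For $v\in V_d$, the coordinates of $jv$ are given on each stratum by polynomials of degree at most $cd$.
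\item At any $h\le d/c$ distinct points, the jets of an element of $V_d\otimes\F$ can be prescribed arbitrarily.
\end{enumerate}
\end{lemma}

\begin{proof}
The graded module $\bigoplus_{d\ge0}V_d$ has finitely many homogeneous generators. After dehomogenizing, we may thus write $v=\sum_ig_i(z)v_i$, where the $v_i$ are fixed, $z$ denotes the affine coordinates, and $\deg g_i\le d$. With Hasse derivatives $D^\alpha$, the jet of $v$ at $x$ is
$$\sum_i\sum_{|\alpha|\le r}(D^\alpha g_i)(x)\cdot(z-z(x))^\alpha v_i.$$
The classes of the $(z-z(x))^\alpha v_i$ are finitely many fixed sections of the sheaf of principal parts. This proves (1).

Choose $d_0\ge0$ such that $\cF(d_0)$ is globally generated. The $r$th infinitesimal neighborhoods of $h$ points form a scheme of length $h\binom{N+r}{r}$. Forms of any degree at least this length restrict surjectively to it; see \cite[Lemma 2.1]{Poo04}. So (2) holds for $c\ge d_0+\binom{N+r}{r}$.
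\end{proof}

\subsection{Local sections}
A \emph{local section} is a function $\varphi$ which assigns a jet at $x$ to each point $x$ of the support of $\cF$ and commutes with $\sigma$. It amounts to an independent choice of a vector in $\F_{q^e}^{\rho_U}$ for each closed point of degree $e$ of each stratum $U$. Let $\mu$ be the product of the uniform probability measures on these finite sets.

Every $v\in V_d$ gives a local section $jv$. We write $\Prob_d$ for probabilities with respect to a uniformly random $v\in V_d$. Surjectivity of an $\fq$--linear map can be tested over $\F$. Hence Lemma \ref{lem:jets}(2) has the following consequence.

\begin{fact}\label{fact:independent}
If an event depends only on the jets at a set of closed points of total degree at most $d/c$, then it has the same probability under $\Prob_d$ and under $\mu$.
\end{fact}

\section{Obstruction varieties}\label{sec:obstruction}

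\subsection{Families of linear systems}
Let $T$ be an irreducible locally closed subset of an affine space, of dimension $t$. Let $A(\tau)$ be an $R\times M$ matrix and $b(\tau)$ a column of length $R$, both with polynomial entries. We assume that $\rank A(\tau)=R$ for every $\tau\in T$, and that the $i$th row of $(A\mid b)$ has entries of degree at most $D_i$, where $D_i\ge1$. Consider the incidence variety
$$W=\{(\tau,v)\in T\times\A^M:A(\tau)v=b(\tau)\}.$$
The \emph{obstruction variety} $Y$ is the closure of its projection to $\A^M$.

\begin{theorem}\label{th:degree}
The variety $Y$ is irreducible, and with $\Delta=D_1+\dots+D_R$ we have
$$\dim Y\le M-R+t,\qquad\deg Y\le\Delta^t\deg T.$$
\end{theorem}

\begin{proof}
By the rank assumption, $W$ is a locally trivial bundle of affine spaces of dimension $M-R$ over $T$. This gives the irreducibility and the bound on the dimension.

Let $\Lambda\subseteq\A^M$ be a general affine subspace of dimension $\lambda=M-\dim Y$. Then $\Lambda\cap Y$ consists of $\deg Y$ points, all in the image of $W$. In coordinates $w\in\A^\lambda$ on $\Lambda$, the system becomes $A'(\tau)w=b'(\tau)$, with the same bounds on the degrees of the rows. Let $Z$ be the set of $\tau\in T$ for which it is solvable.

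For $\tau\in Z$ the solutions form an affine space contained in the finite set $\Lambda\cap Y$. So the solution is unique and $\rank A'(\tau)=\lambda$. Let $Z'\subseteq\overline T$ be the zero set of the minors of size $\lambda+1$ of $(A'\mid b')$. Then
$$Z=Z'\cap\{\tau\in T:\rank A'(\tau)=\lambda\}$$
is open in $Z'$. The minors have degree at most $\Delta$. By Fact \ref{fact:bezout}, $Z'$ has at most $\Delta^t\deg T$ irreducible components, and hence so does $Z$.

By Cramer's rule, the solution defines a morphism from $Z$ onto the finite set $\Lambda\cap Y$. It is constant on each component of $Z$, which proves the bound on the degree.
\end{proof}

The exponent in this bound is the number of parameters $t$, however many equations there are. This allows us to add conjugate equations at a small cost.

\subsection{Sections defined over $\fq$}
We say that $(x_1,\dots,x_s)$ is \emph{$K$--separated} if the $sK$ points $\sigma^\nu x_i$, for $0\le\nu<K$ and $1\le i\le s$, are distinct. For $s=1$ this means that $\deg x_1\ge K$.

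\begin{corollary}\label{cor:high}
Let $B\subseteq J^s$ be thin and let $K$ be an integer with $1\le K\le d/(cs)$. The probability that $v\in V_d$ satisfies $(jv(x_1),\dots,jv(x_s))\in B$ for some $K$--separated tuple is at most
$$\deg B\cdot(2cds\rho)^{s\rho}\,q^{-K}.$$
\end{corollary}

\begin{proof}
Fix a piece of $J^s$, put $R=\sum_i\rho_{U_i}\le s\rho$, and fix an irreducible component of the closure of $B$ in this piece. Its dimension $t$ is less than $R$. Let $T$ be its open subset of tuples $\tau=(u_1,\dots,u_s)$ of jets whose base points $(x_1,\dots,x_s)$ are $K$--separated. We may assume that $T$ is not empty.

If $v\in V_d$ and $jv(x_i)=u_i$ for all $i$, then \eqref{eq:equivariant} gives
\begin{equation}\label{eq:conjugates}
jv(\sigma^\nu x_i)=\sigma^\nu u_i\qquad(0\le\nu<K,\ 1\le i\le s).
\end{equation}
Choose a basis of $V_d$, with $M$ elements. Then \eqref{eq:conjugates} is a system of $KR$ linear equations in the coordinates of $v$. By Lemma \ref{lem:jets}, it has rank $KR$ at every $\tau\in T$, and the $R$ rows with index $\nu$ have degree at most $cdq^\nu$ in $\tau$. The sum of these bounds is at most $2cdRq^{K-1}$.

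Thus $v$ is a rational point of the obstruction variety $Y$ of \eqref{eq:conjugates}. Theorem \ref{th:degree} and \eqref{eq:count} yield
$$\frac{\#(Y\cap\fq^M)}{q^M}\le\deg T\,(2cdRq^{K-1})^t\,q^{t-KR}
=\deg T\,(2cdR)^t\,q^{-K(R-t)}.$$
We conclude by summing over all components and pieces.
\end{proof}

\section{Taylor conditions}\label{sec:taylor}

Let $B\subseteq J$ be thin. If $\cF$ is a vector bundle on a smooth variety of dimension $n$, this says that $B$ has codimension greater than $n$ in the jet bundle. Finite sets are thin, so $B$ may include arbitrary conditions at finitely many closed points.

For a closed point $x$, let $E_x$ be the event that a local section takes a value in $B$ at some point of $x$, and put $p_x=\mu(E_x)$.

\begin{lemma}\label{lem:local}
For each $e\ge1$ we have $\sum_{\deg x=e}p_x\le q^{-e}\deg B$.
\end{lemma}

\begin{proof}
Let $B_U$ be the part of $B$ over a stratum $U$. By \eqref{eq:count}, at most $q^{e(\rho_U-1)}\deg B_U$ of its jets are fixed by $\sigma^e$. Each such jet at a point of degree $e$ is taken with probability $q^{-e\rho_U}$.
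\end{proof}

In particular, $\prod_x(1-p_x)$ converges, and it vanishes only if one of its factors does.

\begin{theorem}\label{th:taylor}
There is a constant $C$, depending only on $c$ and $\rho$, such that for every thin $B\subseteq J$ and every $d\ge2c$,
$$\Bigl|\Prob_d(jv\text{ avoids }B)-\prod_x(1-p_x)\Bigr|
\le C\exp(3\deg B)\,q^{-K/2},$$
where $K=\lfloor d/2c\rfloor$ and the product runs over all closed points of the support of $\cF$.
\end{theorem}

\begin{proof}
Put $\delta=\deg B$. Discarding the closed points of degree greater than $K$ changes the probability by at most $\delta(2cd\rho)^\rho q^{-K}$, by Corollary \ref{cor:high}. It changes the product by at most $\delta q^{-K}$, by Lemma \ref{lem:local}. Both errors are within the claimed bound.

For the remaining points we use Buchstab's identity and Rankin's trick from sieve theory. Order the closed points of degree at most $K$ linearly. For a set $S$ of them, let $\deg S$ be the total degree, let $p_S=\prod_{x\in S}p_x$, and let $1_S$ be the indicator function of $\bigcap_{x\in S}E_x$. Put
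$$\psi_S=1_S\prod_{x<\min S}(1-1_{\{x\}}),$$
with the convention that every $x$ is less than $\min\emptyset$. We have to compare the expectations of $\psi_\emptyset$ under $\Prob_d$ and $\mu$. Sorting by the least $x$ for which $E_x$ occurs, we find
$$\psi_S=1_S-\sum_{x<\min S}\psi_{S\cup\{x\}}.$$
We apply this identity repeatedly, starting from $\emptyset$, as long as $\deg S\le K$. The result is
$$\psi_\emptyset=\sum_{\deg S\le K}(-1)^{\#S}1_S+\sum_{S\in\mathcal S}(-1)^{\#S}\psi_S,$$
where $\mathcal S$ is a family of distinct sets with $K<\deg S\le2K$.

By Fact \ref{fact:independent}, $1_S$ has expectation $p_S$ under both measures whenever $\deg S\le2K$. Moreover $0\le\psi_S\le1_S$. Therefore the two expectations of $\psi_\emptyset$ differ by at most
\begin{align*}
\sum_{\deg S>K}p_S&\le q^{-K/2}\prod_x\bigl(1+p_xq^{(\deg x)/2}\bigr)\\
&\le q^{-K/2}\exp\Bigl(\delta\sum_{e\ge1}q^{-e/2}\Bigr)\le q^{-K/2}\exp(3\delta).\qedhere
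\end{align*}
\end{proof}

The set $B$ may vary with $d$, and the error remains exponentially small as long as $\deg B=o(d)$. Some restriction on the degree is needed when the support of $\cF$ is infinite. Following the diagonal argument of \cite[Section 3]{Ber24}, choose for each $v\in V_d$ a point of very large degree and forbid the jet of $v$ there. This finite set is thin and no section avoids it, while the product is as close to $1$ as we wish.

\section{Generic maps to projective space}\label{sec:maps}

From now on, $X\subseteq\Pp^N$ is a smooth projective $\fq$--variety of pure dimension $n\ge1$. We fix $m,r\ge1$ and take $\cF=\mathcal O_X^{m+1}$. All strata then have $\rho_U=\rho=(m+1)\binom{n+r}{r}$, and a subset of $J^s$ is thin if and only if its codimension exceeds $sn$.

A jet at $x$ is an $(m+1)$--tuple of truncated power series. If its constant term is nonzero, the jet has a \emph{target} $y\in\Pp^m$ and a differential $T_xX\to T_y\Pp^m$. We call it \emph{critical} if this differential is not surjective. For $m>n$, every jet with a target is critical. Let $\Gamma_y$ be the set of critical jets with target $y$.

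\begin{lemma}\label{lem:gamma}
Each $\Gamma_y$ is thin, and $\deg\Gamma_y$ is bounded independently of $y$.
\end{lemma}

\begin{proof}
Having target $y$ is a condition of codimension $m$. For a fixed nonzero constant term, the differential is a surjective linear function of the linear terms. So being critical adds $\max(0,n-m+1)$ to the codimension, and the total exceeds $n$. Over each stratum, $\Gamma_y$ is open in a closed set defined by equations of degrees bounded independently of $y$. Fact \ref{fact:bezout} then bounds its degree.
\end{proof}

We fix a list $\cB=(B_1,\dots,B_w)$ of thin sets $B_s\subseteq J^s$. For $s\ge2$ we require that each element of $B_s$ consist of critical jets, at distinct points, with a common target. A tuple $(x_1,\dots,x_s)$ is \emph{bad} for a local section $\varphi$ if $(\varphi(x_1),\dots,\varphi(x_s))\in B_s$. We say that $\varphi$ is \emph{generic} if it has no bad tuple, and that $f\in V_d$ is generic if $jf$ is. In this section, $C$ denotes various constants depending only on the data fixed so far.

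\subsection{Witnesses}
The points of a bad tuple may have different degrees and may be conjugate to each other. We therefore replace bad tuples by configurations that are easier to count.

For $2\le t\le mw$, let $\widetilde B_t$ be the set of $t$--tuples of critical jets, at distinct points and with a common target, whose first $s$ entries lie in $B_s$ for some $s\ge2$. Each further entry ranges over a set $\Gamma_y$ of dimension less than $\rho$. Hence $\widetilde B_t$ is thin.

A \emph{witness} for $\varphi$ is a tuple $\tau=(\varphi(x_1),\dots,\varphi(x_t))$ of one of three kinds:
\begin{enumerate}
\item $t=1$ and $\tau\in B_1$;
\item $t=1$, $\tau\in\Gamma_y$ and $\deg x_1>m\deg y$;
\item $\tau\in\widetilde B_t$ has target $y$, and $\sigma^{\deg y}$ permutes its entries.
\end{enumerate}
Its \emph{weight} is the total degree of the closed points through $x_1,\dots,x_t$. For the third kind the weight is $t\deg y$. Indeed, the points $\sigma^\nu x_i$ with $0\le\nu<\deg y$ form a set stable under $\sigma$, and they are distinct because $\varphi(\sigma^\nu x_i)$ has target $\sigma^\nu y$.

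\begin{lemma}\label{lem:witness}
Let $(x_1,\dots,x_s)$ be bad for $\varphi$, and let $a=\max_i\deg x_i$. Then $\varphi$ has a witness which is based at conjugates of the $x_i$ and has weight between $a$ and $wa$.
\end{lemma}

\begin{proof}
For $s=1$ this is clear. Let $s\ge2$, and let $y$ be the common target. Its degree $e$ divides every $\deg x_i$. If $a>me$, a point of degree $a$ gives a witness of the second kind. Otherwise each $x_i$ has at most $m$ conjugates under $\sigma^e$. Appending the missing ones gives a witness of the third kind.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $\eta=1/(w(m+1))$. Under $\mu$, the expected number of witnesses of weight at least $k$ is at most $Cq^{-\eta k}$.
\end{lemma}

\begin{proof}
A tuple of jets that can occur as a witness of weight $h$ does so with probability $q^{-h\rho}$. We count such tuples by means of \eqref{eq:count}.

Those of the first kind are fixed by $\sigma^h$, so there are at most $Cq^{h(\rho-1)}$ of them.

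For the second kind, $\deg y$ divides $h$, and thus $\deg y\le h/(m+1)$. By \eqref{eq:targets} and Lemma \ref{lem:gamma}, their number is at most $Cq^{mh/(m+1)}q^{h(\rho-1)}$.

For the third kind, fix $t$ and put $e=h/t$. Summing over the permutations by which $\sigma^e$ may act, we find at most $t!\,q^{e(t\rho-1)}\deg\widetilde B_t\le Cq^{h\rho-h/(mw)}$ tuples.

In all cases the contribution to the expectation is at most $Cq^{-\eta h}$. It remains to sum over $h\ge k$.
\end{proof}

\subsection{The proportion of generic maps}
Let $G$ be the set of generic local sections. Let $G_k\supseteq G$ be the set of local sections with no bad tuple consisting of points of degree less than $k$. Membership in $G_k$ depends on finitely many jets.

\begin{theorem}\label{th:density}
We have $\lim_{d\to\infty}\Prob_d(f\text{ is generic})=\mu(G)$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:witness} and \ref{lem:moment} give $\mu(G_k\setminus G)\le Cq^{-\eta k}$. By Fact \ref{fact:independent}, $\Prob_d(G_k)=\mu(G_k)$ for fixed $k$ and large $d$. It therefore suffices to show that
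\begin{equation}\label{eq:tail}
\limsup_{d\to\infty}\Prob_d(G_k\setminus G)\le Cq^{-\eta k}.
\end{equation}
Put $K=\lfloor d/(cw(m+1))\rfloor$ and consider two exceptional events:
\begin{itemize}
\item $jf$ has a bad tuple which is $K$--separated;
\item $jf(x)\in\Gamma_y$ for some $x$, $y$ with $\deg x\ge(m+1)K$ and $\deg y<K$.
\end{itemize}
By Corollary \ref{cor:high}, the first has probability at most $Cd^{w\rho}q^{-K}$. For the second, we apply the corollary to each $\Gamma_y$, with $(m+1)K$ in place of $K$. By \eqref{eq:targets} and Lemma \ref{lem:gamma}, the total is at most $4q^{mK}\cdot Cd^\rho q^{-(m+1)K}$. Both bounds tend to $0$ as $d$ grows.

Suppose that neither event occurs and that $jf\in G_k\setminus G$, and take a bad tuple $(x_1,\dots,x_s)$. If $s=1$, then $\deg x_1<K$. If $s\ge2$, the common target has degree less than $K$, since otherwise the tuple would be $K$--separated. In both cases
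$$k\le\max_i\deg x_i<(m+1)K.$$
By Lemma \ref{lem:witness}, $jf$ has a witness of weight between $k$ and $w(m+1)K\le d/c$. By Fact \ref{fact:independent}, each such witness occurs with the same probability as under $\mu$. Now Lemma \ref{lem:moment} proves \eqref{eq:tail}.
\end{proof}

The conditions at different points interact, so the positivity of $\mu(G)$ cannot be read off from a product. Our next result reduces it to a finite problem.

\begin{theorem}\label{th:local-global}
There is an integer $k$, depending only on $X$ and $\cB$, for which the following are equivalent.
\begin{enumerate}
\item For some $d$ there is a generic $f\in V_d$.
\item There is a generic local section.
\item One can choose jets at the points of degree less than $k$, compatibly with $\sigma$, so that no tuple of these points is bad.
\item The limit in Theorem \ref{th:density} is positive.
\end{enumerate}
\end{theorem}

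\begin{proof}
Only the implication from (3) to (4) needs an argument. Let $k\ge6$ and fix a choice of jets as in (3).

For a closed point $x$ of degree $a\ge k$, let $N_x$ be the event that the jet at $x$ is critical with a target of degree less than $k$. The degree of this target is then a proper divisor of $a$. A given target occurs with probability at most $q^{-ma}$, so \eqref{eq:targets} gives
$$\mu(N_x)\le4q^{-ma/2}\le1/2.$$
By \eqref{eq:count}, \eqref{eq:targets} and Lemma \ref{lem:gamma}, we also have $\sum_{\deg x=a}\mu(N_x)\le Cq^{mk-a}$. Hence $\sum_x\mu(N_x)$ converges.

Let $E$ be the event that $\varphi$ has the chosen jets at the points of degree less than $k$ and that no $N_x$ occurs. By independence, $\mu(E)>0$. Conditioned on $E$, the jets at different closed points are still independent. Moreover, the probability of any given jet at a point of degree at least $k$ is at most doubled.

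Let $\varphi\in E$ have a bad tuple. One of its points has degree at least $k$. If $s\ge2$, then the common target has degree at least $k$, because no $N_x$ occurs. So in all cases every point of the tuple has degree at least $k$. By Lemma \ref{lem:witness}, $\varphi$ has a witness of weight at least $k$ that involves at most $w$ closed points, all of degree at least $k$. Lemma \ref{lem:moment} now shows that
$$\mu(\varphi\notin G\mid E)\le2^wCq^{-\eta k}.$$
The constant does not depend on $k$ or on the chosen jets. We take $k$ so large that the right-hand side is less than $1$. Then $\mu(G)>0$.
\end{proof}

\section{Ordinary singularities}\label{sec:ordinary}

We apply Theorem \ref{th:local-global} in two cases:
\begin{equation}\label{eq:cases}
m=2n,\qquad\text{or}\qquad(n,m)=(2,3)\text{ and }q\text{ odd}.
\end{equation}
Subspaces $L_i$ of a vector space $L$ are in \emph{general position} if $L\to\bigoplus_iL/L_i$ is surjective. In the second case, a point where the differential of $f$ has rank $1$ is a \emph{pinch point} if the vectors
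$$\partial f/\partial z_1,\qquad\partial^2f/\partial z_1\partial z_2,\qquad\partial^2f/\partial z_2^2$$
are linearly independent there. Here $z_1,z_2$ are local coordinates such that $\partial/\partial z_2$ spans the kernel of the differential.

A morphism $f\colon X\to\Pp^m$ is \emph{ordinary} if each of its nonempty fibers satisfies one of the following:
\begin{itemize}
\item the differentials at its points are injective, and their images are in general position;
\item we are in the second case, and the fiber consists of one pinch point.
\end{itemize}
The fibers then have at most $m/(m-n)$ points, that is, two in the first case and three in the second. For an absolutely irreducible curve, an ordinary morphism is the normalization map of a plane model with only nodes. For a surface, we have the classical conditions under which the image has only a double curve, triple points and pinch points; see \cite[Chapter 4, \S6]{GH78}.

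\begin{theorem}\label{th:ordinary}
In the cases \eqref{eq:cases}, the following are equivalent.
\begin{enumerate}
\item There is an ordinary morphism $X\to\Pp^m$ defined over $\fq$.
\item There is a map of sets $X(\F)\to\Pp^m(\F)$ which commutes with $\sigma$ and has at most $m/(m-n)$ points in each fiber.
\item The proportion of $f\in V_d$ defining an ordinary morphism tends to a positive limit.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2). For the remaining implication we take $r=2$ and first describe a list $\cB$ for which ``generic'' means ``ordinary''. Recall that $B_s$ must have codimension greater than $sn$. Having a common target is a condition of codimension $(s-1)m$.

Let $m=2n$. We take for $B_1$ the jets with no target or with a noninjective differential, of codimensions $2n+1$ and $n+1$. We take for $B_2$ the pairs with a common target whose differentials do not jointly span the tangent space, of codimension $2n+1$. Finally, $B_3$ consists of all triples with a common target, of codimension $4n>3n$.

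Let $(n,m)=(2,3)$. The jets with no target have codimension $4$, and those with a noninjective differential have codimension $2$. Among the latter, the ones that are not pinch points have codimension at least $3$ in $J$. These and the jets with no target form $B_1$. The set $B_2$ consists of the pairs with a common target for which one differential is not injective or the two images coincide; its codimension is $3+2>4$. The set $B_3$ consists of the triples with a common target and injective differentials whose images are not in general position; its codimension is $6+1>6$. Finally, $B_4$ consists of all quadruples with a common target, of codimension $9>8$.

Now assume (2). By Theorem \ref{th:local-global}, it suffices to construct a generic local section. In each closed point of $\Pp^m$ choose a point $y$, of degree $e$ say, and let $S$ be its fiber. The functions $S\to\F$ commuting with $\sigma^e$ form an $\F_{q^e}$--vector space $A$ with $A\otimes\F=\F^S$. Since $(m-n)\#S\le m$, there is a linear surjection from the $\F_{q^e}$--rational tangent vectors at $y$ onto $A^{m-n}$. It extends to a surjection
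$$T_y\Pp^m\longrightarrow\bigoplus_{x\in S}\F^{m-n}.$$
Let $L_x$ be the kernel of the component indexed by $x$. The $L_x$ have dimension $n$, are in general position, and satisfy $\sigma^eL_x=L_{\sigma^ex}$. In particular, $L_x$ is defined over the field $\fq(x)$.

For one $x$ in each $\sigma^e$--orbit of $S$, choose a jet at $x$, defined over $\fq(x)$, with target $y$ and with differential mapping $T_xX$ onto $L_x$. This selects one jet in each closed point of $X$. Their conjugates form a generic local section.
\end{proof}

\subsection{Nodal plane models}
For $m=2n$, condition (2) can be stated numerically. Let $a_e$ and $b_e$ be the numbers of closed points of degree $e$ of $X$ and of $\Pp^{2n}$. Define
$$c_e=\begin{cases}
\lceil a_e/2\rceil&\text{for odd }e,\\[2pt]
\bigl\lceil\max(0,\,a_e-b_{e/2}+c_{e/2})/2\bigr\rceil&\text{for even }e.
\end{cases}$$

\begin{corollary}\label{cor:criterion}
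There is an ordinary morphism $X\to\Pp^{2n}$ over $\fq$ if and only if $c_e\le b_e$ for all $e\ge1$. For an absolutely irreducible curve, these inequalities are thus necessary and sufficient for the existence of a nodal plane model over $\fq$.
\end{corollary}

\begin{proof}
A map as in Theorem \ref{th:ordinary}(2) exists exactly when the closed points of $X$ can be distributed over those of $\Pp^{2n}$ so that each one of degree $e$ receives either at most two of degree $e$, or a single one of degree $2e$.

Given such a distribution, let $c_e'$ be the number of closed points of degree $e$ that receive a point of their own degree. Then $2c_e'\ge a_e$ for odd $e$, and $2c_e'\ge a_e-(b_{e/2}-c'_{e/2})$ for even $e$. By induction, $c_e\le c_e'\le b_e$.

Conversely, assume the inequalities and proceed by increasing $e$. For even $e$, first send $\min(a_e,b_{e/2}-c_{e/2})$ of the points of degree $e$ to distinct unused points of degree $e/2$. For every $e$, the points that remain fit in pairs into $c_e\le b_e$ points of degree $e$.
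\end{proof}

In particular, it is sufficient that $a_e\le2b_e$ for all $e$. Combining this with the Weil bound gives a condition on the genus alone.

\begin{corollary}\label{cor:genus}
Every smooth projective absolutely irreducible curve over $\fq$ of genus $g\le q^{3/2}$ has a nodal plane model over $\fq$. On the other hand, whenever $q$ is the square of a prime, there is a curve of genus $O(q^{3/2})$ over $\fq$ without such a model.
\end{corollary}

\begin{proof}
The Weil bound gives $ea_e\le q^e+1+2q^{(e+3)/2}$. For $e=1$, this is less than $2(q^2+q+1)=2b_1$. Let $e\ge2$. At least half of the elements of $\F_{q^e}$ have degree $e$, so that $eb_e\ge\frac34q^{2e}$. Furthermore,
$$\frac{ea_e}{q^{2e}}\le q^{-e}+q^{-2e}+2q^{3(1-e)/2}\le\frac14+\frac1{16}+\frac1{\sqrt2}<\frac32.$$
Hence $a_e\le2b_e$ for all $e$.

Now let $q=p^2$. For a prime $\ell\ne p$, the modular curve $X_0(\ell)$ has genus at most $(\ell+1)/12$ and at least $(p-1)(\ell+1)/12$ points over $\fq$; see \cite{Ogg74} and \cite{TVZ82}. Put $L=\lceil24(q^2+q+1)/(p-1)\rceil$ and choose a prime $\ell$ with $L<\ell\le2L$. Then $X_0(\ell)$ has genus $O(q^{3/2})$ and satisfies $a_1>2b_1$.
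\end{proof}

\section{Open questions}
We close with some problems that our results do not settle.
\begin{itemize}
\item We have not bounded the degree of the nodal models. What is the least possible degree, in terms of $g$ and $q$, for a curve satisfying Corollary \ref{cor:criterion}?
\item In Section \ref{sec:maps}, the points of a bad tuple are tied together by a common target. Some such hypothesis is needed, since the graph of $\sigma$ is thin in $J^2$ and is met by every section. Which other conditions on several points obey a local--global principle? Plane curves without tritangent lines are a test case.
\item Is there a closed formula for the limit in Theorem \ref{th:ordinary}(3) in terms of the zeta function of $X$?
\item How fast may $\deg B$ grow with $d$ before the product formula of Theorem \ref{th:taylor} fails?
\end{itemize}

\end{document}
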